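\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A short proof that gordian unlinks exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayala and Hass found thick unlinks that cannot be pulled apart without changing their length or thickness. This paper gives a short proof of their theorem, both for their infinite family of 2-component unlinks and for their examples with more components. Cone surfaces and their intrinsic geometry are replaced by one application of Wirtinger's inequality.
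\end{abstract}

\maketitle

\section{Introduction}

A link in $\R^3$ is called {\em thick} when it is the core of an embedded tube of radius one. A thick unlink is {\em gordian} if it cannot be split while it stays thick and each component keeps its length. To split a link is to move it off some plane, leaving components on both sides. Ayala and Hass \cite{AH} proved that there are gordian unlinks with any number $k\ge 2$ of components. In this paper we give an elementary proof of their theorem, for the same links. The 2-component examples are drawn in Figure~\ref{fig:link}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.7]
\draw[thick,blue] (5,0) arc (0:180:2.5 and .45);
\foreach \x in {1,2,3,4} {
  \draw[white,line width=5pt] (\x,-2.2)--(\x,3.4);
  \draw[thick] (\x,-2.2)--(\x,3.4);}
\draw[white,line width=5pt] (0,0) arc (180:360:2.5 and .45);
\draw[thick,blue] (0,0) arc (180:360:2.5 and .45);
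\draw[thick] (1,3.4) arc (180:0:.5);
\draw[thick] (3,3.4) arc (180:0:.5);
\draw[thick] (2,-2.2) arc (180:360:.5);
\draw[thick] (1,-2.2) arc (180:360:1.5 and 1.1);
\draw[fill=white] (1.7,2.3) rectangle (3.3,3.1); \node at (2.5,2.7) {$m$};
\draw[fill=white] (.7,1.1) rectangle (2.3,1.9); \node at (1.5,1.5) {$n$};
\draw[fill=white] (.7,-1.9) rectangle (2.3,-1.1); \node at (1.5,-1.5) {$-n$};
\node at (4.5,2.7) {$\alpha$}; \node[blue] at (5.5,0) {$\beta$};
\end{tikzpicture}
\caption{A diagram of the unlink $L(m,n)$. The boxes contain full twists, and the strands are numbered $1$ to $4$ from left to right.}
\label{fig:link}
\end{figure}

Thick curves model rope, which cannot be stretched or made thinner. As in \cite{GM,CKS}, the precise condition is that the reach be at least one, so that every point at distance less than one from the link has just one nearest point on it. A {\em thick isotopy} is a continuous family of embeddings with thick images.

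Coward and Hass \cite{CH} were the first to show that the constraints on length and thickness can prevent a topologically split link from being split. One component of their example is knotted. Kusner and Kusner \cite{KK} found two isotopic links that cannot be joined by a thick isotopy preserving total length, and Ayala \cite{A} obtained gordian unlinks under an extra curvature constraint. The theorem of \cite{AH} needs no such constraint, and Kusner and Kusner have announced other examples \cite{KK2}. More recently, Bauermeister \cite{B} constructed a 4-component split link that cannot be split even if its components may trade length, and a gordian unlink for link homotopy. The length estimates behind \cite{CH,KK,AH,B} all come from the geometry of a cone spanning one component, following Cantarella, Kusner and Sullivan \cite{CKS}.

In the links of \cite{AH}, a plane curve $\beta$ of length $8+4\pi$ is wrapped tightly around four strands of a second curve $\alpha$. The main difficulty is to show that $\beta$ cannot gain room by bending out of its plane. Ayala and Hass do this on the cone over $\beta$, using Crofton's formula, convexity in CAT(0) spaces, the Gauss--Bonnet theorem and approximation by smooth curves. We work instead with a flat plane through four equally spaced points of $\beta$. By rising to height $h$ above this plane, $\beta$ can cut its corners and save about $h^2/8$ per unit length, but the climb costs at least $(h')^2/2$. Wirtinger's inequality shows that the cost exceeds the saving. This is Lemma~\ref{rigid}, the main new step. We also replace the isoperimetric inequality on cones, used in \cite{AH} to keep the arcs of $\alpha$ long, by the fact that a short arc lies in a small ball.

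The links themselves are due to Ayala and Hass. So are the open-and-closed form of the argument, the use of contact points to get transversality, and the use of linking numbers together with the distance bound $\sqrt3$. We prove what we need of these, and use no result of \cite{AH}. The shapes that $\beta$ can take already appear in \cite{CKS,KK}.

The theorem implies that, for suitable lengths, the space of thick $k$-component unlinks with prescribed lengths is disconnected. By contrast, the space of smooth unlinks has the homotopy type of the space of unlinked round circles \cite{BH}. As far as we know, it is still open whether there is a gordian unknot.

\section{Preliminaries}

We write $\ell(\gamma)$ for the length of a curve $\gamma$. Convergence of curves means uniform convergence of their parametrizations, and length is lower semicontinuous under it. We quote three standard facts about thickness from \cite[Lemmas 1, 2, 4 and 5]{CKS}. The third goes back to \cite{LSDR}.

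\begin{lemma}\label{thick}\leavevmode
\begin{enumerate}
\item A thick link is $C^{1,1}$, with curvature at most one.
\item Two points of a thick link at distance less than two are joined by an arc of the link of length less than $\pi$. In particular, distinct components are at least two apart.
\item A $C^{1,1}$ link is thick if and only if its curvature is at most one and every chord perpendicular to it at both ends has length at least two.
\end{enumerate}
\end{lemma}

We also use Wirtinger's inequality \cite[Theorem 257]{HLP}: if $h$ is Lipschitz on $[0,a]$ and vanishes at both ends, then
\[
\int_0^a (h')^2\ \ge\ \frac{\pi^2}{a^2}\int_0^a h^2 .
\]

Say that a plane {\em quarters} a closed curve if it contains four points of the curve that divide it into four arcs of equal length. The next lemma is a folklore application of the intermediate value theorem.

\begin{lemma}\label{quarter}
Every closed rectifiable curve in $\R^3$ is quartered by some plane.
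\end{lemma}

\begin{proof}
Parametrize the curve $\beta$ by arclength, with period $\ell$. Let $V(s)$ be the signed volume of the tetrahedron with vertices $\beta(s+i\ell/4)$, $i=0,1,2,3$. A cyclic permutation of four vertices is odd, so $V(s+\ell/4)=-V(s)$. Hence $V$ vanishes somewhere.
\end{proof}

Let $K$ be a convex polygon, taken with its interior, in a plane $\Pi$. The {\em belt} of $K$ is the curve formed by the points of $\Pi$ at distance two from $K$. It consists of a translate of each side and an arc of radius two about each vertex, and has length $\ell(\partial K)+4\pi$. See Figure~\ref{fig:belt}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.65]
\foreach \a in {-1,1} {
  \draw[dashed,gray] (\a,-3.6)--(\a,3.6);
  \draw[dashed,gray] (-3.6,\a)--(3.6,\a);}
\draw[fill=gray!20] (-1,-1) rectangle (1,1); \node at (-.1,-.1) {$K$};
\draw[thick,blue] (3,-1)--(3,1) arc (0:90:2) --(-1,3) arc (90:180:2)
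  --(-3,-1) arc (180:270:2) --(1,-3) arc (270:360:2);
\draw (1,1)--(2.414,2.414);
\fill (1,1) circle (2.5pt); \node at (.7,.7) {$c$};
\fill (2,2) circle (2.5pt); \node at (2.3,1.55) {$\bar\beta$};
\fill (2.414,2.414) circle (2.5pt); \node at (2.8,2.8) {$b$};
\end{tikzpicture}
\caption{The belt of a square. The dashed normals separate the strips from the sectors.}
\label{fig:belt}
\end{figure}

\begin{lemma}\label{rigid}
Let $\beta$ be a closed curve with $\ell(\beta)\le 8+4\pi$, let $\Pi$ be a plane that quarters $\beta$, and let $K\subset\Pi$ be a convex polygon with $\ell(\partial K)\ge 8$. Suppose that
\begin{enumerate}
\item every point of $\beta$ is within distance one of $\Pi$,
\item $\beta$ has distance at least two from each vertex of $K$, and
\item the orthogonal projection $\bar\beta$ of $\beta$ to $\Pi$ misses $K$ and winds once around it.
\end{enumerate}
Then $\ell(\partial K)=8$ and $\beta$ is the belt of $K$.
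\end{lemma}

\begin{proof}
Parametrize $\beta$ by arclength. Let $h(s)$ be the signed height of $\beta(s)$ above $\Pi$, let $c(s)$ be the point of $K$ nearest to $\bar\beta(s)$, and let $r=|\bar\beta-c|>0$. Push $\bar\beta$ onto the belt along the normals to $K$, by setting
\[
b=c+\frac{2}{r}\,(\bar\beta-c).
\]
All of these functions are Lipschitz, and the formulas below hold for almost every $s$. By (3), the curve $b$ covers the belt, so $\int|b'|\ge\ell(\partial K)+4\pi$.

The outside of $K$ in $\Pi$ is made up of a strip along each side and a sector at each vertex. Over a strip, $r$, $h$ and distance along the side are Cartesian coordinates, so
\[
|b'|^2=1-(r')^2-(h')^2 .
\]
Over a sector, $r$, $h$ and the angle about the vertex are cylindrical coordinates, so
\[
|b'|^2=\frac{4}{r^2}\,\bigl(1-(r')^2-(h')^2\bigr).
\]
In a sector we have $r^2+h^2\ge4$ by (2), and $h^2\le 1$ by (1). These give $4/r^2\le 4/(4-h^2)\le 1+h^2/3$. In both cases, therefore, the inequality of arithmetic and geometric means yields
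\begin{equation}\label{speed}
|b'|\ \le\ \sqrt{\Bigl(1+\frac{h^2}{3}\Bigr)\bigl(1-(r')^2-(h')^2\bigr)}
\ \le\ 1-\frac12\Bigl((r')^2+(h')^2-\frac{h^2}{3}\Bigr).
\end{equation}

The function $h$ vanishes at the ends of each quarter of $\beta$, and each quarter has length at most $2+\pi<5\pi/3$. Wirtinger's inequality thus gives $\int(h')^2\ge\frac{9}{25}\int h^2$. Integrating \eqref{speed}, we obtain
\[
8+4\pi\ \le\ \ell(\partial K)+4\pi\ \le\ \ell(\beta)-\frac12\int(r')^2-\frac1{75}\int h^2 .
\]
Since $\ell(\beta)\le8+4\pi$, it follows that $\ell(\partial K)=8$, that $h=0$, and that $r$ is constant. So $\beta$ covers the curve in $\Pi$ at distance $r$ from $K$. That curve has length $8+2\pi r$, whence $r\le2$, and $r\ge2$ by (2).
\end{proof}

\section{A Family of Gordian Unlinks}

We first recall the links $L(m,n)$ of \cite{AH}. Let $K$ be the square in the $xy$-plane whose vertices $p_1,p_2,p_3,p_4$ are $(-1,-1)$, $(-1,1)$, $(1,1)$, $(1,-1)$, and let $\beta$ be its belt. Take four long vertical strands, with strand $i$ passing through $p_i$. Join strand 1 to 2 and strand 3 to 4 at the top, and strand 2 to 3 and strand 4 to 1 at the bottom, by caps lying in the cylinder $\partial K\times\R$. This gives an unknot. Now insert full twists as in Figure~\ref{fig:link}. Reading downward, there are $m$ twists of strands 2 and 3 and then $n$ twists of strands 1 and 2, all above the slab $|z|\le2$, followed by $-n$ twists of strands 1 and 2 below it. Each pair twists about the vertical line midway between its strands. Call the resulting smooth curve $\alpha$.

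The link $\alpha\cup\beta$ is trivial. Indeed, $\beta$ slides off over the top of $\alpha$. The twists of strands 1 and 2 then cancel, and the twists of strands 2 and 3 are undone by spinning their bottom cap.

Whenever four points $p_1,\dots,p_4$ are marked in cyclic order on a closed curve $\alpha$, we write $\alpha_i$ for the arc from $p_i$ to $p_{i+1}$, $\delta_i$ for the straight segment with the same ends, and $\gamma_i$ for the loop $\alpha_i\cup\delta_i$. Indices are taken modulo four. In our link, the only twists that involve both $\gamma_1$ and $\gamma_3$ are the $m$ twists at the top. The only ones that involve both $\gamma_2$ and $\gamma_4$ are the $-n$ twists at the bottom. Hence
\[
|\lk(\gamma_1,\gamma_3)|=|m|,\qquad |\lk(\gamma_2,\gamma_4)|=|n| .
\]

To make the link thick, we enlarge it away from the $xy$-plane. Fix a smooth function $\phi:\R\to[0,1]$ equal to $0$ for $|z|\le1/2$ and to $1$ for $|z|\ge1$. For large $\lambda$, put $g=1+(\lambda-1)\phi$ and apply the diffeomorphism
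\[
F(x,y,z)=\bigl(g(z)x,\ g(z)y,\ \lambda z\bigr),
\]
which is isotopic to the identity through maps fixing the $xy$-plane. As $\lambda\to\infty$, the curve $\lambda^{-1}F(\alpha)$ converges smoothly to an immersed curve that meets itself only where different strands come together in the slab $|z|<1$. So the curvature of $F(\alpha)$ tends to zero, and its doubly perpendicular chords become long, except perhaps those joining different strands in the image of the slab $|z|<2$. These have length at least two, because $g\ge1$ keeps the four strands in the four regions $\pm x\ge1$, $\pm y\ge1$. The strands of $F(\alpha)$ are still vertical for $|z|\le\lambda/2$, so $F(\alpha)$ has distance two from $\beta$. By Lemma~\ref{thick}(3), the link $L(m,n)=F(\alpha)\cup\beta$ is thick, and we rename its first component $\alpha$.

The choices made here do not matter. We will use only that the link is thick, that $\beta$ is the belt of $K$, that $\alpha$ meets the plane of $K$ exactly in the four vertices, in cyclic order, and that the two linking numbers are nonzero. The links of \cite{AH} with $m,n\ne0$ have these properties.

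We say that a thick link $\alpha\cup\beta$ is {\em locked} if four points can be marked in cyclic order on $\alpha$ so that
\begin{itemize}
\item[(L1)] $p_1p_2p_3p_4$ is a plane rhombus $K$ with sides of length two, and $\beta$ is its belt;
\item[(L2)] $\dist(\alpha_1,\alpha_3)\ge2$ and $\dist(\alpha_2,\alpha_4)\ge2$;
\item[(L3)] $\lk(\gamma_1,\gamma_3)\ne0$ and $\lk(\gamma_2,\gamma_4)\ne0$.
\end{itemize}
Condition (L2) implies that any two marked points are at least two apart. By Lemma~\ref{thick}(2), it holds whenever all four arcs $\alpha_i$ have length at least $\pi$.

A point at distance at least two from both ends of a segment of length two has distance at least $\sqrt3$ from the segment, by Pythagoras' theorem. So (L1) and (L2) give
\begin{equation}\label{root3}
\dist(\alpha_i,\gamma_{i+2})\ge\sqrt3 .
\end{equation}
Opposite sides of a rhombus are disjoint, so $\gamma_i$ and $\gamma_{i+2}$ are disjoint, and the linking numbers in (L3) are defined.

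\begin{lemma}\label{orthogonal}
If a thick link satisfies {\rm(L1)}, then $\alpha$ is orthogonal to the plane of $K$ at each $p_i$.
\end{lemma}

\begin{proof}
Let $y$ lie on the circular arc of $\beta$ centered at $p_i$. Then $|y-p_i|=2$, so $p_i$ is a point of $\alpha$ nearest to $y$. Thus the tangent to $\alpha$ at $p_i$ is perpendicular to $y-p_i$. As $y$ varies, these vectors span the plane.
\end{proof}

It follows that $L(m,n)$ is locked when $m,n\neq0$. Each arc $\alpha_i$ stays on one side of the $xy$-plane, so its unit tangents at the two ends are opposite. Its curvature is at most one, so its length is at least $\pi$, and this gives (L2).

The next lemma turns the closed condition (L2) into an open one.

\begin{lemma}\label{long}
In a locked link, each arc $\alpha_i$ has length greater than $\pi$.
\end{lemma}

\begin{proof}
Otherwise $\alpha_i$ lies in the closed ball of radius $\pi/2$ about its midpoint, and by convexity so does $\gamma_i$. Since $\pi/2<\sqrt3$, this ball misses $\gamma_{i+2}$ by \eqref{root3}. Then $\lk(\gamma_i,\gamma_{i+2})=0$, contrary to (L3).
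\end{proof}

\begin{theorem}\label{main}
A locked link remains locked throughout any thick isotopy in which the length of $\beta$ never exceeds $8+4\pi$. In particular, the unlinks $L(m,n)$ with $m\ne0$ and $n\ne0$ are gordian.
\end{theorem}

\begin{proof}
In a locked link, the point $p_1$ of $\alpha$ lies in the convex hull of $\beta$, so no plane separates the components. The second statement therefore follows from the first. For the first, we show that the set $W$ of times at which the link is locked is closed and open. Let $t_j\to t$, and write $\alpha^j\cup\beta^j$ and $\alpha\cup\beta$ for the links at times $t_j$ and $t$.

To see that $W$ is closed, suppose that every $t_j$ is in $W$. Pass to a subsequence along which the parameters of the marked points converge. The rhombi have diagonals of length at least two, so they converge to a rhombus, and (L1) and (L2) hold in the limit. The limiting loops $\gamma_i$ and $\gamma_{i+2}$ are then disjoint, so they have the same linking number as the approximating loops for large $j$. Thus $t\in W$.

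To see that $W$ is open, suppose that $t\in W$, with rhombus $K$ in the plane $\Pi$. It is enough to show that infinitely many $t_j$ lie in $W$.

By Lemma~\ref{quarter}, some plane $\Pi^j$ quarters $\beta^j$. Pass to a subsequence along which the parameters of the four division points converge. The limit points cut $\beta$ into four arcs of length at most $2+\pi$, by lower semicontinuity, and hence of length exactly $2+\pi$. They are not collinear, since a line meets $\beta$ in at most two points or in a segment of length two. Therefore $\Pi^j\to\Pi$.

By Lemma~\ref{orthogonal}, there are arbitrarily short arcs of $\alpha$ around $p_i$ with ends on opposite sides of $\Pi$. For large $j$, the corresponding arcs of $\alpha^j$ cross $\Pi^j$. So we can mark points $p_i^j\in\alpha^j\cap\Pi^j$ whose parameters converge to those of the $p_i$. By Lemma~\ref{long} and lower semicontinuity, the four arcs between them have length greater than $\pi$ for large $j$, and so (L2) holds. The points $p_i^j$ are then the vertices of a convex quadrilateral $K^j\subset\Pi^j$ with all sides of length at least two, and $K^j\to K$.

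Now apply Lemma~\ref{rigid} to $\beta^j$, $\Pi^j$ and $K^j$. Hypothesis (2) holds by thickness. Hypotheses (1) and (3) hold for large $j$, because $\beta^j$ converges to the belt of $K$. We conclude that $K^j$ has perimeter 8, so that all its sides have length two, and that $\beta^j$ is its belt. This is (L1). Finally, the loops $\gamma_i^j$ converge to the loops $\gamma_i$, so for large $j$ they have the same linking numbers. This is (L3), and so $t_j\in W$.
\end{proof}

As in \cite{AH}, parallel copies of $\beta$ give examples with more components.

\begin{corollary}
For every $k\ge2$ there is a gordian unlink with $k$ components.
\end{corollary}

\begin{proof}
Construct $L(1,1)$ with $\lambda\ge4k$, and add the translates of $\beta$ at heights $2,4,\dots,2(k-2)$. They surround the vertical parts of the strands, so the new link is thick. It is trivial, since after applying $F^{-1}$ the belts slide off over the top of $\alpha$ one by one. Each belt forms a locked link with $\alpha$, because sliding the marked points along the vertical strands does not change the linking numbers. A sublink of a thick link is thick, by Lemma~\ref{thick}(3). So Theorem~\ref{main} shows that, under a thick isotopy preserving lengths, no plane ever separates $\alpha$ from any other component.
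\end{proof}

\noindent
{\bf Final Remarks.}
\begin{enumerate}
\item The proof places no restriction on the length of $\alpha$. It also shows that the two linking numbers do not change during the isotopy. A belt determines its rhombus, and hence the marked points, so the unordered pair $\{|m|,|n|\}$ is an invariant. The links $L(m,n)$ therefore fall into infinitely many thick isotopy classes, even if only the length of $\beta$ is held fixed.

\item The estimate in Lemma~\ref{rigid} has room to spare. If $\beta$ is close enough to $\Pi$, the coefficient $1/3$ in \eqref{speed} can be replaced by any number greater than $1/4$, while Wirtinger's inequality supplies the constant $(4\pi/\ell(\beta))^2$. So the lemma remains true with 8 replaced by any perimeter less than $4\pi$, provided the distance in hypothesis (1) is taken small enough.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{A} J. Ayala, {\em Thin gordian unlinks}, Proc. Roy. Soc. Edinburgh Sect. A (2025), 1--15; arXiv:2310.14846.

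\bibitem{AH} J. Ayala and J. Hass, {\em Gordian unlinks}, Rev. Mat. Iberoam. (2026), DOI 10.4171/RMI/1627; arXiv:2502.08499.

\bibitem{B} F. Bauermeister, {\em Gordian split links in the Gehring ropelength problem}, arXiv:2506.04644.

\bibitem{BH} T. Brendle and A. Hatcher, {\em Configuration spaces of rings and wickets}, Comment. Math. Helv. {\bf 88} (2013), 131--162.

\bibitem{CKS} J. Cantarella, R. Kusner and J. M. Sullivan, {\em On the minimum ropelength of knots and links}, Invent. Math. {\bf 150} (2002), 257--286.

\bibitem{CH} A. Coward and J. Hass, {\em Topological and physical link theory are distinct}, Pacific J. Math. {\bf 276} (2015), 387--400.

\bibitem{GM} O. Gonzalez and J. H. Maddocks, {\em Global curvature, thickness, and the ideal shapes of knots}, Proc. Natl. Acad. Sci. USA {\bf 96} (1999), 4769--4773.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\em Inequalities}, 2nd ed., Cambridge University Press, 1952.

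\bibitem{KK} R. Kusner and W. Kusner, {\em A Gordian pair of links}, Geom. Dedicata {\bf 217} (2023), article 47.

\bibitem{KK2} R. Kusner and W. Kusner, {\em The Xarax unlinks are physically Gordian}, poster, ICERM, February 2025.

\bibitem{LSDR} R. A. Litherland, J. Simon, O. Durumeric and E. Rawdon, {\em Thickness of knots}, Topology Appl. {\bf 91} (1999), 233--244.

\end{thebibliography}

\end{document}
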